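\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\newcommand{\fa}{\mathfrak a}

\begin{document}
\title{On subsequence sums of an elementary abelian $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an elementary abelian $p$-group of any rank, and let $S$ be a
sequence of $rp-1-e$ nonzero elements of $G$, where $1\le e<p$. Assume that
for $1\le d<r$ no subgroup of rank $d$ contains more than $dp-e$ terms of $S$.
We prove that $S$ has at least $p^r-e^r$ subsequence sums, provided that $p$ is
large in terms of $r$. The term $e^r$ is asymptotically best possible. We prove
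corresponding bounds when only the subgroups of large rank are restricted. For
large $p$ we deduce the lower bound conjectured by Martin, Peilloux and Wong,
a description of the extremal sequences, and an exponential lower bound for
the number of sums of a prescribed length.
\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group and let $S$ be a sequence over $G$. We write
$\Sigma_\ell(S)$ for the set of sums of the subsequences of length $\ell$, and
$\Sigma^*(S)$ for the set of all subsequence sums, the empty sum included.
Suppose that $|G|=n$, $|S|=n+k$ and $0\notin\Sigma_n(S)$. Bollob\'as and
Leader \cite{BL} showed that $|\Sigma_n(S)|\ge k+1$. Xia and Gao \cite{XG}
obtained the bound $k+t-1$, where $k\geq1$ and $t$ is the number of distinct
terms, as Hamidoune \cite{Ham} had conjectured. Gao and Leader \cite{GL}
related such questions to lower bounds for $|\Sigma^*|$. These bounds are linear
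in the length. When the length passes the exponent of $G$, one expects
exponential growth unless too many terms lie in a small subgroup.

Let $G$ be an elementary abelian $p$-group. Following \cite{MPW}, call $S$
\emph{valid} if its terms are nonzero and every subgroup of rank $d\ge1$
contains fewer than $dp$ of them. In rank two, C. Peng \cite{Peng} proved that
a valid sequence of length $2p-1$ represents every element. The least number
of sums of a shorter valid sequence in rank two was found by Martin, Peilloux
and Wong \cite{MPW} and Matom\"aki \cite{Mat}. Our main result holds in every
rank, and it takes into account how the terms are distributed among the
subgroups.

\begin{thm}\label{main}
For every $r\ge1$ there is $p_0(r)$ such that the following holds for all
primes $p\ge p_0(r)$. Let $G$ be an elementary abelian $p$-group, and let $S$
be a valid sequence over $G$ of length $rp-1-e$, where $0\le e\le p-1$. Let
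$1\le j\le r$, and suppose that every subgroup of rank $d$, with $r-j<d<r$,
contains at most $dp-e$ terms of $S$. Then
\[
|\Sigma^*(S)|\ge p^r-e^jp^{r-j}.
\]
\end{thm}

In particular, if $j=r$ and $G=C_p^r$, then $\Sigma^*(S)$ misses at most $e^r$
elements, however large $p$ is. It can miss $e(e-1)\cdots(e-r+1)$ elements
(Remark \ref{sharp}). The closest earlier estimate known to us is a quadratic
bound in rank two, which occurs in the proof of \cite[Lemma 3.1]{PWZ}.

We take $p_0$ to be increasing and at least $5$. For $q\ge1$ put
\[
f(q,k)=\begin{cases}
(k+2)p^q,&0\le k\le p-3,\\
p^{q+1}-1,&k=p-2,\\
p^{q+1},&k=p-1.
\end{cases}
\]

\begin{thm}\label{second}
Let $q\ge1$, $p\ge p_0(q+1)$ and $0\le k\le p-1$. Every valid sequence $S$ of
length $qp+k$ over an elementary abelian $p$-group satisfies
$|\Sigma^*(S)|\ge f(q,k)$. For $1\le k\le p-3$, equality holds if and only if
some subgroup $H$ of rank $q$ contains $qp-1$ terms and, for some $g\notin H$,
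the other terms lie in $(g+H)\cup(-g+H)$.
\end{thm}

\begin{cor}\label{fixed}
Let $p,q,k$ be as in Theorem \ref{second}. Let $S$ be any sequence over an
elementary abelian $p$-group, with largest multiplicity $\mathsf h(S)$, and
suppose that
$\min\{\ell,\ |S|-\ell,\ |S|-\mathsf h(S)\}\ge qp+k$.
Then $\Sigma_\ell(S)$ contains a coset of a nonzero subgroup, or
$|\Sigma_\ell(S)|\ge f(q,k)$.
\end{cor}

The inequality of Theorem \ref{second} was conjectured for all odd $p$ in
\cite{MPW}. Matom\"aki \cite{Mat} reduced that conjecture to its covering
case, which is the case $e=0$ above. She also showed it to be equivalent to
the conjecture of Alon, Linial and Meshulam \cite{ALM} that the subsequence
sums of any $p$ bases cover the space. Keevash \cite{Ke} has recently proved
that $2(p-1)$ bases suffice, for all primes and all dimensions. Our results do
not have that uniformity. We obtain no explicit value of $p_0(r)$, and we do
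not settle these conjectures when $p$ is small compared with $r$.

The proof replaces $S$ by a sequence with boundedly many distinct terms, and
then lifts that sequence modulo $p^2$. It uses three known methods: the spaces
of lowest forms of de Boor and Ron \cite{BR}, zero estimates of the kind proved
by Philippon \cite{Ph}, and the theorem of Deligne and Illusie \cite{DI},
applied in the manner of Hara \cite{Hara}.

\section{Notations and preliminaries}

Sequences are written multiplicatively, $T\mid S$ means that $T$ is a
subsequence of $S$, and terms are counted with multiplicity. Fix $r$. A
quantity is \emph{bounded} if it is bounded in terms of $r$ alone, and $p$ is
always assumed to be large in terms of $r$.

Let $K$ be an algebraically closed field of characteristic $p$. Let $V$ be a
$K$-vector space with basis $\xi_1,\dots,\xi_r$ and coordinate functions
$z_1,\dots,z_r$. A sequence $E$ over $V$ is \emph{balanced} if every subspace
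$U$ contains at most $p\dim U$ of its terms. A subspace $U$ is \emph{crowded}
if it contains more than $p(\dim U-1)$ terms; thus $\{0\}$ is crowded. If $E$
is balanced, then every crowded subspace is spanned by terms of $E$, so there
are finitely many. If we add at most $p$ terms to $E$, then balance has to be
checked only at the crowded subspaces of $E$.

Put
\[
P=K[\xi_1,\dots,\xi_r]/(\xi_1^p,\dots,\xi_r^p),\qquad
R=K[z_1,\dots,z_r]/(z_1^p,\dots,z_r^p).
\]
These graded rings do not depend on the basis. We regard $V$ as the part of
$P$ of degree one, and write $\pi(T)\in P$ for the product of the terms of a
sequence $T$ over $V$. Let $\omega=(\xi_1\cdots\xi_r)^{p-1}$, and let
$\tau(f)$ be the coefficient of $\omega$ in $f\in P$. The ring $R$ acts on $P$,
with $z_i$ acting as $\partial_i=\partial/\partial\xi_i$, and
$F\mapsto F(\partial)\omega$ is an isomorphism of $R$-modules from $R$ to $P$.
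Since $\tau\circ\partial_i=0$, forms $F\in R$ and $h\in P$ of the same degree
satisfy
\begin{equation}\label{parts}
\tau\bigl(h\cdot F(\partial)\omega\bigr)=\pm F(\partial)h .
\end{equation}

The dual space of $K[z_1,\dots,z_r]$ is a ring under convolution, the
transpose of $F(z)\mapsto F(z+z')$. Its elements are the formal series in the
functionals $\gamma_\alpha$ dual to the monomials $z^\alpha$, and
$\gamma_\alpha\gamma_\beta=\binom{\alpha+\beta}{\alpha}\gamma_{\alpha+\beta}$.
We embed $P$ in this ring by $\xi^\alpha\mapsto\alpha!\,\gamma_\alpha$. Let
$\delta_x$ denote evaluation at $x\in V$. Then
$\delta_x\delta_y=\delta_{x+y}$, and $\delta_x=1+x+(\text{higher terms})$.
For a finite nonempty set $X\subset V$, take the span of the lowest
homogeneous parts of all nonzero linear combinations of the $\delta_x$ with
$x\in X$. Let $M(X)$ be the intersection of this span with $P$.

\begin{lemma}\label{lowest}
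The graded spaces $M(X)$ have the following properties.
\begin{enumerate}
\item $\dim M(X)\le|X|$, and $M(X)$ is stable under every $\partial_i$.
\item $M(X)$ increases with $X$, is unchanged by translation of $X$, and
satisfies $M(X)M(X')\subset M(X+X')$. Moreover, $\pi(T)\in M(\Sigma^*(S))$
whenever $T\mid S$.
\item Let $A$ be a subspace and $X\subset x+A$. If no nonzero polynomial of
degree at most $m$ on $x+A$ vanishes on $X$, then $M(X)$ contains every product
of at most $m$ vectors of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Passing to lowest parts preserves the dimension of a finite-dimensional
space. The transpose of multiplication by $z_i$ lowers degrees by one,
restricts to $\partial_i$ on $P$, and multiplies each $\delta_x$ by a scalar.

2. The product of two lowest parts is either zero or the lowest part of the
product. The lowest part of $\delta_x$ is $1$, and that of
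$\delta_x-\delta_0$ is $x$ when $x\ne0$. All the assertions follow.

3. We may take $x=0$. Such a product is a homogeneous functional that factors
through restriction to $A$. By hypothesis it agrees, on the polynomials of
degree at most $m$, with a combination of evaluations at points of $X$. If it
is nonzero, it is the lowest part of this combination.
\end{proof}

For a sequence $S$ over $V$ put
\[
\fa(S)=\{F\in R: F(\partial)\omega\in M(\Sigma^*(S))\}.
\]
By Lemma \ref{lowest}, this is a homogeneous ideal of $R$, and
\begin{equation}\label{count}
|\Sigma^*(S)|\ge\dim_K\fa(S).
\end{equation}

We first treat sequences with few distinct terms. For this we need the
following result. Part 1 is \cite[4.2.3]{DI} (see also \cite[\S10]{EV}), and
part 2 is \cite[Lemma 3.3]{Hara}.

\begin{lemma}\label{derham}
Let $Y$ be a smooth variety over $K$, and let $D$ be a reduced divisor on $Y$
with simple normal crossings.
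\begin{enumerate}
\item Suppose that $\dim Y<p$ and that $(Y,D)$ lifts to the ring $W_2(K)$ of
Witt vectors of length two. Let $\mathrm{Fr}:Y\to Y'$ be the relative
Frobenius map. Then
$\mathrm{Fr}_*\Omega_Y^\bullet(\log D)\cong
\bigoplus_i\Omega^i_{Y'}(\log D')[-i]$
in the derived category of $\mathcal O_{Y'}$-modules.
\item If $0\le D_0\le(p-1)D$, then the inclusion
$\Omega_Y^\bullet(\log D)\subset\Omega_Y^\bullet(\log D)(D_0)$ is a
quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{few}
Let $p$ be large in terms of $r$ and $s$. Every balanced sequence $E$ over $V$
of length $rp-1$, with at most $s$ distinct terms, has a subsequence $T$ of
length $r(p-1)$ with $\pi(T)\ne0$.
\end{lemma}

\begin{proof}
This is clear for $r=1$, so let $r\ge2$. Choose $w$ outside all proper crowded
subspaces. Then $Ew$ is balanced of length $rp$, so it spans $V$. After
rescaling, its distinct terms $v_1,\dots,v_t$ are pairwise non-proportional.
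Let $\Phi\in K[\xi_1,\dots,\xi_r]$ be the product of all its terms. For a basis
$B\subset\{v_1,\dots,v_t\}$ let $v_B$ be the product of its elements.

It suffices to find $B$ with $\Phi/v_B\ne0$ in $P$. If $w\in B$, then this is a
product of terms of $E$. If not, expand the factor $w$ of $\Phi/v_B$ in the
basis $B$. One of the resulting products of terms of $E$ is nonzero.

The $v_i$ define hyperplanes in
$\mathbb P^{r-1}=\operatorname{Proj}K[\xi_1,\dots,\xi_r]$. Blow up their
intersections in order of increasing dimension, as in \cite{DP}. This gives a
smooth projective variety $Y$ with a simple normal crossing divisor
$D=\sum_UD_U$, where $U$ runs over the nonzero proper subspaces spanned by some
of the $v_i$. The order of $v_i$ along $D_U$ is $1$ if $v_i\in U$, and $0$
otherwise. The twisted form
\[
\Theta=\sum_i(-1)^{i-1}\xi_i\,
d\xi_1\wedge\dots\wedge\widehat{d\xi_i}\wedge\dots\wedge d\xi_r
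\]
has order $\dim U-1$ along $D_U$, and has no other zeros.

\medskip
{\bf Claim.} The pair $(Y,D)$ lifts to $W_2(K)$. Moreover,
\begin{equation}\label{hodge}
\begin{gathered}
H^j(Y,\Omega^i_Y(\log D))=0\quad\text{for all }i\text{ and all }j>0,\\
H^0(Y,\Omega_Y^{r-1}(\log D))\text{ is spanned by the forms }\Theta/v_B .
\end{gathered}
\end{equation}

In characteristic zero, \eqref{hodge} follows from the degeneration of the
logarithmic Hodge spectral sequence and Brieskorn's theorem that the forms
$d\log(v_i/v_j)$ generate the cohomology of $Y\setminus D$; see \cite{ESV}.
There are finitely many matroids on at most $s+1$ elements. The realizations of
one such matroid form a reduced scheme $\mathcal R$ of finite type over
$\mathbb Z$. Over $\mathcal R$, the construction above gives a smooth
projective family with a relative normal crossing divisor. By semicontinuity,
the locus where \eqref{hodge} fails is constructible. It has no point of
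characteristic zero, so it lies over finitely many primes. Also,
$\mathcal R_{\mathbb Q}$ is a finite union of smooth locally closed subschemes.
Hence, away from finitely many primes, $\mathcal R$ is a finite union of
locally closed subschemes smooth over $\mathbb Z$. For large $p$, every
$K$-point of $\mathcal R$ therefore lifts to $W_2(K)$, and so does its fibre.
This proves the claim.

\medskip
Let $m_U$ be the number of terms of $Ew$ in $U$. Put $\epsilon_U=1$ if
$v_1\in U$, and $\epsilon_U=0$ otherwise. Define
\[
\varphi=\Phi/v_1^{rp},\qquad
\Gamma=\sum_U\bigl(r\epsilon_U-\lceil m_U/p\rceil\bigr)D_U .
\]
Then $-\dv\varphi=p\Gamma+D_0$ with $0\le D_0\le(p-1)D$. Consider the complex
of rational forms
\[
\mathcal K^\bullet=\varphi\,\Omega_Y^\bullet(\log D)
=\Omega_Y^\bullet(\log D)(p\Gamma+D_0).
\]
By Lemma \ref{derham} and the projection formula,
$\mathrm{Fr}_*\mathcal K^\bullet$ is isomorphic in the derived category to the
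sum of its shifted cohomology sheaves. The last of these, $\mathcal H^{r-1}$,
is the invertible sheaf $\Omega^{r-1}_{Y'}(\log D')(\Gamma')$. Hence the map
\[
\mathbb H^{r-1}(Y,\mathcal K^\bullet)\longrightarrow H^0(Y',\mathcal H^{r-1})
\]
is onto. Its target is nonzero, because balance gives
\[
\dv(\Theta/v_1^r)+D+\Gamma
=\sum_U\bigl(\dim U-\lceil m_U/p\rceil\bigr)D_U\ge0 .
\]
Each sheaf $\mathcal K^i$ is isomorphic to $\Omega^i_Y(\log D)$. By
\eqref{hodge}, the source is therefore spanned by the classes of the forms
$\varphi\Theta/v_B$. So one of these forms is not exact at the generic point.

Take $\xi_1=v_1$ and put $g=\Phi/v_B$ for this $B$. On the chart $\xi_1=1$ the
form equals $g\,d\xi_2\wedge\dots\wedge d\xi_r$. As it is not exact, $g$ has a
monomial in which the exponents of $\xi_2,\dots,\xi_r$ are all $-1$ modulo $p$.
Since $\deg g=r(p-1)$, the same holds for $\xi_1$, and all the exponents equal
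$p-1$. Thus $g\ne0$ in $P$.
\end{proof}

Next we show that many distinct terms give more than their products. Points of
an affine space $L$ of dimension $d$ are in \emph{general position} if no proper
affine subspace of $L$ contains more than $d$ of them.

\begin{lemma}\label{block}
There is a bounded positive integer $b$ with the following property. Let
$L=x+A$ be an affine subspace of $V$ of dimension $d\ge1$, and let $T$ consist
of $2b$ points in general position in $L$. Then $M(\Sigma^*(T))$ contains every
product of at most $4b$ vectors of $A$.
\end{lemma}

\begin{proof}
For $1\le h\le d$, let $g_h(c)$ be the least value of $|\Sigma_c(T')|$, where
$T'$ is a sequence of $2c$ points of $K^h$ with at most $d$ terms in each proper
affine subspace. We only use values of $c$ with $4^c<p$.

For $h=1$ there are at least $2m$ distinct terms, where $m=\lfloor c/d\rfloor$.
By the Dias da Silva--Hamidoune theorem \cite{DH}, the $m$-element subsets of a
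$2m$-element subset of $K$ have at least $\min\{p,m^2+1\}$ sums. Hence
$g_1(c)>\lfloor c/d\rfloor^2$.

For $h\ge2$ and $2c>d$, remove two unequal terms $u,u'$, and let $X$ be the set
of $(c-1)$-term sums of the rest. Then $X+\{u,u'\}\subset\Sigma_c(T')$. Since
$|X|<p$, adding $\{0,u-u'\}$ to $X$ gains a point on every line of direction
$u-u'$ that meets $X$. Thus
\[
g_h(c)\ge g_h(c-1)+g_{h-1}(c-1).
\]
By induction, $g_h(c)\ge\varepsilon c^{h+1}$ for $c\ge c_0$, where
$\varepsilon>0$ and $c_0$ depend only on $r$. So we can fix a bounded multiple
$b$ of $r!$ such that
\begin{equation}\label{many}
g_h(b/d)>(4b)^h\qquad(1\le h\le d\le r).
\end{equation}

Put $c=b/d$ and split $T$ into $d$ parts $T_i$ of length $2c$. Let $X_i\subset A$
be a translate of $\Sigma_c(T_i)$ containing $0$. A translate of
$X_1+\dots+X_d$ lies in $\Sigma^*(T)$. By Lemma \ref{lowest}, it is enough to
show that no nonzero polynomial $F$ on $A$ of degree at most $4b$ vanishes on
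$X_1+\dots+X_d$. Suppose that one does, and for $0\le i\le d$ put
\[
Z_i=\{z\in A: F(z+y)=0\text{ for all }y\in X_1+\dots+X_i\}.
\]
Then $A\ne Z_0\supset\dots\supset Z_d\ni0$. Hence $\dim Z_{i-1}=\dim Z_i=m$ for
some $i$ and some $m<d$. Let $C$ be a component of $Z_i$ of dimension $m$. The
translates $C+y$ with $y\in X_i$ are components of $Z_{i-1}$ of dimension $m$.
By B\'ezout's inequality there are at most $(4b)^{d-m}$ such components.

Let $H=\{y\in A:C+y=C\}$. If $y\in H$ and $z\in C$, then each polynomial
defining $Z_i$ has at least $p>4b$ zeros on the line $z+Ky$, unless $y=0$. So
$C+Ky\subset Z_i$, and irreducibility gives $C+Ky=C$. Thus $H$ is a subspace of
$A$, of codimension $h\ge d-m\ge1$. The image of $X_i$ in $A/H$ has at most
$(4b)^{d-m}\le(4b)^h$ elements. By general position it has at least $g_h(c)$
elements, contrary to \eqref{many}.
\end{proof}

Let $N=\binom{2b-1+r}{r}$, the dimension of the space of polynomials of degree
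less than $2b$ on $V$. Let $Z\subset V$ be an irreducible closed variety of
positive dimension. A \emph{packet} on $Z$ is a set of $2bN$ points of $Z$ such
that
\begin{itemize}
\item the points are in general position in the affine hull of $Z$;
\item every polynomial of degree less than $2b$ that vanishes at these points
vanishes on $Z$.
\end{itemize}
A \emph{cloud} on $Z$ is a sequence that is a product of at least $r$ packets
on $Z$.

\begin{lemma}\label{decompose}
Every sequence over $V$ is the product of a sequence with boundedly many
distinct terms and boundedly many clouds, each on a variety of bounded degree.
\end{lemma}

\begin{proof}
We prove this for sequences over an irreducible variety $Z$ of bounded degree,
by induction on $\dim Z$. It is trivial if $Z$ is a point. Otherwise let $d$ be
the dimension of the affine hull of $Z$, and remove packets on $Z$ for as long
as possible. They form a cloud, or there are fewer than $r$ of them and they
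have boundedly many terms.

Now try to build one more packet from the remaining terms, one point at a time.
Each new point must avoid the affine hulls of the sets of at most $d$ earlier
points. If some polynomial of degree less than $2b$ vanishes at the earlier
points but not on $Z$, fix one and require that it does not vanish at the new
point. The second requirement can arise at most $N$ times, so $2bN$ successful
steps would give a packet. The process must therefore stop earlier. All
remaining terms then lie on boundedly many hypersurfaces of degree less than
$2b$, none of which contains $Z$. These cut out on $Z$ boundedly many irreducible
varieties of smaller dimension and bounded degree. Distribute the terms among
them and apply the induction hypothesis.
\end{proof}

\begin{lemma}\label{replace}
Let $E$ be balanced, with $|E|<rp$, and let $T\mid E$ be a cloud on a variety
$Z$ of bounded degree. There is a sequence $T'$ with $|T'|=|T|$ and at most
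$r+2N$ distinct terms such that
\begin{enumerate}
\item $ET^{-1}T'$ is balanced;
\item $\pi(T'')\in M(\Sigma^*(T))$ whenever $T''\mid T'$ and $|T''|>|T|-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=|T|$ and $M=M(\Sigma^*(T))$. Fix $u_0\in Z$, let $u_0+A$ be the
affine hull of $Z$, and write $a_u=u-u_0$. Let $t$ be an indeterminate. Let
$\psi:K[t]\otimes\Sym A\to P$ be the homomorphism that sends $t$ to $u_0$ and
is the identity on $A$, so that $\psi(t+a_u)=u$. Put
\[
I_m=\bigoplus_{2b\le i\le m}t^{m-i}\Sym^iA,\qquad
J=\Sym A\Big/\bigoplus_{i\ge2b}\Sym^iA .
\]
Setting $t=1$ maps the forms of degree $m$ to $J$, with kernel $I_m$.

\medskip
{\bf Claim 1.} $\psi(I_m)\subset M$ for $m\le\ell$.

Split the packets of $T$ into blocks of $2b$ points. Let $2b\le i\le m$. By
Lemmas \ref{lowest} and \ref{block}, any $\lceil i/(4b)\rceil$ blocks yield all
products of $i$ vectors of $A$. These blocks have at most $i$ terms in all, so
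we can choose $m-i$ other terms $u$ of $T$. Hence $M$ contains the image of
$\Sym^iA\cdot\prod_u(t+a_u)$. The product here equals $t^{m-i}$ plus terms of
positive degree in $A$. The claim follows by downward induction on $i$.

\medskip
Since $p>2b$, the truncated logarithm $\lambda(u)=\log(1+a_u)\in J$ is defined,
and the truncated exponential turns sums of such elements into products. Let
$\Lambda$ be the linear span of $\lambda(Z)$.

\medskip
{\bf Claim 2.} If $Z^\circ$ is a nonempty open subset of $Z$, then every element
of $\Lambda$ is a sum of $2N$ elements of $\lambda(Z^\circ)$.

Let $C_i$ be the closure of the $i$-fold sumset of $\lambda(Z)$. These varieties
are irreducible, and they increase with $i$ because $\lambda(u_0)=0$. Once two
consecutive ones agree, so do all later ones. As $\dim J\le N$, it follows that
$C_N$ is closed under addition. The degree of $C_N$ is bounded, since it is the
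closure of the image of $Z^N$ under a polynomial map of bounded degree. For a
nonzero $y\in C_N$, the line $Ky$ meets $C_N$ in at least $p>\deg C_N$ points,
and so lies in $C_N$. Thus $C_N=\Lambda$. The $N$-fold sumset of
$\lambda(Z^\circ)$ is constructible and dense in $\Lambda$, so it contains a
nonempty open subset $O$ of $\Lambda$. Since $O+O=\Lambda$, the claim follows.

\medskip
Remove $T$ from $E$. We add the terms of $T'$ in batches of at most $p$ terms.
Before each batch, let $Z^\circ$ be the complement in $Z$ of those crowded
subspaces of the current sequence that do not contain $Z$. This is a nonempty
open set, and we take the batch from it. Balance is then preserved at every
subspace not containing $Z$. It is also preserved at every subspace containing
$Z$, because such a subspace lost $\ell$ terms when $T$ was removed.

First add $\ell-2N$ terms in at most $r$ batches, each consisting of copies of
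a single point. By Claim 2, a last batch of $2N$ terms can be chosen so that
$\lambda$ has the same sum over $T'$ as over $T$. This proves part 1, and
gives
\[
\prod_{u\in T'}(1+a_u)=\prod_{u\in T}(1+a_u)\quad\text{in }J.
\]

The map $u\mapsto(1+a_u)^{-1}\in J$ is polynomial of degree less than $2b$.
Its value at any point of $Z$ is therefore a linear combination of its values
on any one packet. Suppose that $T''$ omits $i<r$ terms of $T'$. Use a
different packet of $T$ for each omitted term. We find that
$\prod_{u\in T''}(t+a_u)$ is congruent modulo $I_{\ell-i}$ to a linear
combination of the corresponding products over subsequences of $T$ of length
$\ell-i$. Part 2 now follows from Claim 1 and Lemma \ref{lowest}.
\end{proof}

Only the next lemma and \eqref{count} are needed in the remaining sections.

\begin{lemma}\label{key}
Let $SB$ be a balanced sequence over $V$ of length $rp-1$, where $B$ has at
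most three distinct terms. Then there are a subsequence $B'\mid B$ and a form
$F\in\fa(S)$ of degree $|B'|$ such that $F(\partial)\pi(B')\ne0$.
\end{lemma}

\begin{proof}
Decompose $S$ by Lemma \ref{decompose}, and replace its clouds one after
another by Lemma \ref{replace}. We obtain a balanced sequence $S'B$ of length
$rp-1$ with boundedly many distinct terms. By Lemma \ref{few}, omitting $r-1$
suitable terms leaves $S''\mid S'$ and $B'\mid B$ with
$\tau(\pi(S'')\pi(B'))\ne0$. By Lemmas \ref{lowest} and \ref{replace},
$\pi(S'')\in M(\Sigma^*(S))$. Hence $\pi(S'')=F(\partial)\omega$ for a form
$F\in\fa(S)$ of degree $|B'|$. Now apply \eqref{parts}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
A nonempty set of fewer than $p$ elements is not invariant under a nonzero
translation. Hence
\begin{equation}\label{cd}
\text{any $m\le p-1$ nonzero terms have at least $m+1$ subsequence sums.}
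\end{equation}
This settles the case $r=1$. Let $r\ge2$. Since $S$ is valid and
$|S|\ge(r-1)p$, the rank of $G$ is at least $r$.

Let $K$ be the algebraic closure of $\mathbb F_p$. Choose a $K$-linear map
$G\otimes K\to V$ that is injective on each of the finitely many subspaces of
dimension at most $r$ spanned by terms of $S$. Let $\bar S$ be the image of $S$,
and put $\fa=\fa(\bar S)$. The terms mapped into a subspace of dimension $d<r$
lie in a subgroup of rank $d$. Thus $\bar S$ is balanced, and subspaces of
dimension $d$ with $r-j<d<r$ contain at most $dp-e$ of its terms. By
\eqref{count},
\begin{equation}\label{reduce}
|\Sigma^*(S)|\ge|\Sigma^*(\bar S)|\ge\dim\fa .
\end{equation}
If $1\in\fa$, then $\dim\fa=p^r$ and we are done. By Lemma \ref{key} with $B$
empty, this is the case when $e=0$. So assume that $e\ge1$ and $1\notin\fa$.

Consider the proper subspaces $U$ that contain more than $p\dim U-e$ terms of
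$\bar S$. They are crowded, so there are finitely many, and each has codimension
at least $j$. Choose the basis of $V$ so that
$\Pi=\langle\xi_1,\dots,\xi_j\rangle$ meets each of them only in $0$.

Let $v\in\Pi$ be nonzero. Then $\bar Sv^e$ is balanced of length $rp-1$. By
Lemma \ref{key}, there is a form $F\in\fa$ of some degree $m\le e$ with
\[
m!\,F(v)=F(\partial)v^m\ne0 .
\]
Multiplying by a power of a linear form, we may take $m=e$. Forms of degree
$e<p$ in $R$ are ordinary polynomials, so the forms of degree $e$ in $\fa$ have
no common zero on $\Pi\setminus\{0\}$. The restrictions to $\Pi$ of $j$ general
such forms are therefore a regular sequence in $K[z_1,\dots,z_j]$, whose
quotient has dimension $e^j$. Hence
\[
\dim R/(\fa,z_{j+1},\dots,z_r)\le e^j .
\]
By Nakayama's lemma, $R/\fa$ is generated by at most $e^j$ elements as a module
over $K[z_{j+1},\dots,z_r]/(z_{j+1}^p,\dots,z_r^p)$. Thus
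$\dim R/\fa\le e^jp^{r-j}$, and \eqref{reduce} completes the proof.
\end{proof}

\begin{rem}\label{sharp}
Let $2\le r\le e\le p/r$, let $g_1,\dots,g_r$ be a basis of $C_p^r$, and put
\[
S=g_1^{p-e}\cdots g_r^{p-e}\,(g_1+\dots+g_r)^{(r-1)e-1}.
\]
A subgroup of rank $d<r$ contains at most $d(p-e)$ terms, so Theorem \ref{main}
applies with $j=r$. The element $\sum x_ig_i$ is missing from $\Sigma^*(S)$
exactly when the $r$ intervals $[x_i+1,x_i+e-1]$ cover $[0,(r-1)e-1]$ modulo
$p$. To obtain such a cover, order the intervals and divide the spare length
$e-r$ among the $r-1$ overlaps and the two ends. This gives
$r!\binom er=e(e-1)\cdots(e-r+1)$ missing elements. Hence $e^r$ cannot be
replaced by $ce^r$ for any constant $c<1$.
\end{rem}

\section{Proof of Theorem \ref{second} and Corollary \ref{fixed}}

\begin{proof}[Proof of Theorem \ref{second}]
Put $r=q+1$ and $e=p-1-k$, so that $|S|=rp-1-e$. If $e\le1$, apply Theorem
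\ref{main} with $j=r$. So let $e\ge2$, and note that
$(k+2)p^q=p^r-(e-1)p^{r-1}$.

\medskip
{\bf Case 1.} Some subgroup $H$ of rank $q$ contains exactly $qp-\delta$ terms,
where $1\le\delta\le e-1$.

By Theorem \ref{main} with $j=1$, the terms in $H$ have at least
$(p-\delta+1)p^{q-1}$ sums. By \eqref{cd}, the sums of the other $k+\delta$
terms meet at least $k+\delta+1$ cosets of $H$. Hence
\[
|\Sigma^*(S)|\ge(k+\delta+1)(p-\delta+1)p^{q-1}
=(k+2)p^q+(\delta-1)(e-\delta)p^{q-1}.
\]
This proves the bound, and equality in it requires $\delta=1$. When $\delta=1$,
the terms in $H$ represent all of $H$. Equality then holds exactly when the
other $k+1$ terms have $k+2$ sums in $G/H$. For this, each term must add exactly
one new sum, in whatever order the terms are taken. So any two of them, $u$
and $v$, have three sums, which means that $v\equiv\pm u\pmod H$. Conversely,
$k+1$ terms congruent to $\pm g$ have exactly $k+2$ sums in $G/H$.

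\medskip
{\bf Case 2.} Every subgroup of rank $q$ contains at most $qp-e$ terms, and
$k\ge1$.

Here $2\le e\le p-2$, so $e^2<(e-1)p$. Theorem \ref{main} with $j=2$ gives
$|\Sigma^*(S)|>(k+2)p^q$.

\medskip
{\bf Case 3.} Every subgroup of rank $q$ contains at most $qp-e$ terms, and
$k=0$.

Now $e=p-1$. Define $\bar S$ and $\fa$ as in Section 3. By \eqref{reduce}, it
suffices to show that $\dim\fa\ge2p^{r-1}$. We use the degree reverse
lexicographic order. If $z^\alpha$ is the leading monomial of an element of
$\fa$, then so is each of its $\prod_i(p-\alpha_i)$ nonzero monomial multiples
in $R$. This product is at least $(p-|\alpha|)p^{r-1}$. We may therefore assume
that $\fa$ has no nonzero form of degree less than $e$. Then Lemma \ref{key}
always gives $B'=B$.

Choose the basis so that $\Pi=\langle\xi_1,\xi_2\rangle$ meets every crowded
subspace of codimension at least two only in $0$. Every hyperplane contains at
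most $qp-e$ terms of $\bar S$, so $\bar SB$ is balanced for every sequence $B$
of $e$ nonzero vectors of $\Pi$. Each nonzero element of the three-dimensional
space
\[
\xi_1^{e-2}\langle\xi_1^2,\ \xi_1\xi_2,\ \xi_2^2\rangle
\]
equals $\pi(B)$ for such a sequence $B$ with at most three distinct terms. By
Lemma \ref{key}, it pairs nontrivially with a form of degree $e$ in $\fa$. The
pairing depends only on the restriction of the form to $\Pi$. These
restrictions therefore span a space of dimension at least three.

It follows that $\fa$ has three distinct leading monomials $z_1^az_2^{p-1-a}$.
One of them has $1\le a\le p-2$, and so has $(p-a)(a+1)\ge2p-2$ nonzero
monomial multiples in $z_1,z_2$. With the other two we have $2p$ leading
monomials in $z_1,z_2$. Multiplying them by the monomials in $z_3,\dots,z_r$
gives $\dim\fa\ge2p^{r-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fixed}]
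Put $m=qp+k$. Since $|S|\ge2m$ and $|S|-\mathsf h(S)\ge m$, there are $m$
disjoint pairs $(a_i,b_i)$ of unequal terms of $S$. Let $T$ be the sequence of
the differences $b_i-a_i$. Fix $\ell-m$ of the $|S|-2m$ unpaired terms, and
choose one term from each pair. This shows that $\Sigma_\ell(S)$ contains a
translate of $\Sigma^*(T)$.

If $T$ is valid, apply Theorem \ref{second}. Otherwise let $d\ge1$ be least
such that some subgroup $H$ of rank $d$ contains at least $dp$ terms of $T$.
Then $d\le q$, and any $dp-1$ of these terms form a valid sequence. By Theorem
\ref{main} with $e=0$, they represent all of $H$. Hence $\Sigma_\ell(S)$
contains a coset of $H$.
\end{proof}

\end{document}
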